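\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Quantum symmetric algebras of non-elementary dimension]{Quantum symmetric algebras of non-elementary dimension and their Hopf quotients}
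\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that finite dimensional quantum symmetric (Nichols) algebras in characteristic $p$ can be extremely large, and that they are universal. For every $n$ we give a $2n$-dimensional Yetter-Drinfel'd module over an elementary abelian $p$-group whose quantum symmetric algebra has finite dimension, exceeding a tower of $n$ exponentials. We then prove that an ordinary Hopf algebra is a quotient of a finite dimensional quantum symmetric algebra if and only if it is finite dimensional, local and generated by primitive elements. Both results come from a computation, valid in any characteristic, of the quantum symmetric algebra of a braiding attached to a graded Lie algebra.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
In \cite{Ro}, Rosso realized the positive parts of quantum groups inside quantum shuffle algebras. One starts from a braided vector space $(V,\sigma)$, puts a product on the cofree coalgebra $T^c(V)$, and takes the subalgebra $S_\sigma(V)$ generated by $V$. This is the quantum symmetric algebra of $V$, also called its Nichols algebra after \cite{N}. Jian and Rosso \cite{JR} worked with arbitrary braidings, and showed that the quantum shuffle product is the leading term of the product attached to any quantum multi-brace algebra. The finite dimensional algebras $S_\sigma(V)$ are the building blocks in the classification of pointed Hopf algebras \cite{AS}. It is therefore a basic problem to know how large they can be, and which structures they can carry.

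In characteristic $0$, the known answers are very restrictive. For diagonal braidings they are given by Heckenberger's list \cite{H}, where the number of Poincar\'e-Birkhoff-Witt generators grows at most quadratically with $\dim V$. Moreover, a finite dimensional graded Hopf algebra generated by $V$ in degree one must be $S_\sigma(V)$. This is a theorem of Angiono \cite{An} in the diagonal case, and Xiong \cite{X1} has recently proposed a proof over all finite groups. In characteristic $p$ the last statement fails already for $K[x]/(x^{p^2})$ (see \cite{X2} for recent work), and new finite dimensional examples appear. The first ones are the Jordan planes of Cibils, Lauve and Witherspoon \cite{CLW}. Further families were found by Andruskiewitsch, Angiono and Heckenberger \cite{AAH}, and in \cite{ABDF} for $p=2$. To our knowledge, the dimensions in all the published families are at most doubly exponential in $\dim V$, once $p$ and the roots of unity involved are fixed. Positive characteristic has also become a tool for the complex case, through reduction modulo $p$ (\cite{HMV}, \cite{AHV}).

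Our first result is that no bound of this kind holds in general. Put $a_1=1$ and $a_{k+1}=p^{a_k}$. We write down a braiding on a space $V_n$ of dimension $2n$, which differs from the flip on only $2n-2$ pairs of basis vectors, and prove in Theorem \ref{tower} that
$$\dim S_\sigma(V_n)=p^{\,2(a_1+\cdots+a_n)}.$$
The space $V_n$ is a Yetter-Drinfel'd module over $(\mathbb{Z}/p)^{n-1}$. So even over elementary abelian groups, the dimension of a finite dimensional $S_\sigma(V)$ is not bounded by any tower of exponentials of fixed height in $\dim V$. The same is true for the number and the degrees of the defining relations.

Our second result determines all the ordinary Hopf algebras which are quotients of finite dimensional quantum symmetric algebras. The obvious necessary conditions turn out to be sufficient (Theorem \ref{universal}). In dual form, every finite dimensional graded Hopf subalgebra of a classical shuffle algebra $T_\tau(W)$ which contains $W$ is the intersection of $T(W)$ with a finite dimensional $S_\sigma(V)$. Thus every failure of generation in degree one for the flip occurs inside a finite dimensional algebra which is generated in degree one. There is a parallel statement in characteristic $0$, with finite Gelfand-Kirillov dimension in place of finite dimension.

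Both results rest on Theorem \ref{structure}, which computes $S_\sigma(V)$ for a braiding on $\g_1\oplus\g_{-1}^*$ attached to any graded Lie algebra $\g$. Several ingredients are not ours. The closest earlier work is that of Andruskiewitsch and Natale \cite{AN}, who described some of the algebras of \cite{AAH} through abelian extensions involving restricted Lie algebras, and that of Andruskiewitsch and Pe\~na Pollastri \cite{AP} on the restricted Jordan plane. We go in the opposite direction and start from the Lie algebra. The smash product that we use is modelled on the bismash products of matched pairs \cite{T} and on Blattner's produced modules \cite{B}. The reduction of a graded Lie algebra to a minimal one is due to Kac \cite{K}, and the Lie algebras behind $V_n$ are variants of iterated wreath products.

We do not obtain a classification. We prove a matching upper bound, a tower of height linear in $\dim V$, only for the braidings which come from solvable Lie algebras. We also do not claim that the braidings used for the second result come from groups.

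The material is arranged in four further sections. Section 2 attaches a braiding to a graded Lie algebra, and Section 3 computes its quantum symmetric algebra. In Section 4 we treat the spaces $V_n$ and the upper bound. Section 5 constructs quantum symmetric algebras with a prescribed quotient.\\

\noindent\textbf{Notation.} The ground field $K$ has characteristic $p\geq 0$. Duals of graded spaces are graded duals, and $\tau$ is the flip.

If $p>0$, all Lie algebras are restricted. Subalgebras, homomorphisms and generation then refer to the bracket and to the $p$-map, while ideals refer to the bracket only. We write $U(\g)$ for the enveloping algebra if $p=0$, and for the restricted enveloping algebra if $p>0$. Likewise $\Sym(E)$ is the symmetric algebra of $E$, divided by the $p$-th powers of the elements of $E$ if $p>0$. We use three standard facts freely (see \cite{Ja} and \cite{MM}).
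\begin{enumerate}
\item[(a)] The Poincar\'e-Birkhoff-Witt (PBW) theorem: $\operatorname{gr}U(\g)=\Sym(\g)$.
\item[(b)] The primitive elements of $U(\g)$ are those of $\g$. A Hopf algebra generated by its Lie algebra $\g$ of primitive elements is $U(\g)$.
\item[(c)] Normalizers and centralizers of subspaces are subalgebras. By Jacobson's formula, a subspace closed under the bracket is closed under the $p$-map as soon as it contains the $p$-th powers of a spanning set.
\end{enumerate}

For a braided vector space $(V,\sigma)$, the operators $\sigma_i$ and $T_w$ on $V^{\otimes n}$ are as in \cite{JR}. Put $\Omega_n=\sum_{w\in\mathfrak{S}_n}T_w$ and $\Omega=\bigoplus_n\Omega_n$. Then $S_\sigma(V)=\operatorname{Im}\Omega$. It is the quotient by $\Ker\Omega$ of the braided Hopf algebra $T(V)$ with the concatenation product and with $V$ primitive (\cite{Ro}, \cite{AS}). Morphisms of braided Hopf algebras commute with the braidings, and an ordinary Hopf algebra is braided by $\tau$.

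\section{Graded Lie algebras and braidings}
By a \emph{graded Lie algebra} we mean a Lie algebra $\g=\bigoplus_{i\in\mathbb{Z}}\g_i$ with finite dimensional components, such that $[\g_i,\g_j]\subset\g_{i+j}$ and, if $p>0$, $\g_i^{[p]}\subset\g_{pi}$. We put $\n_\pm=\bigoplus_{\pm i>0}\g_i$.

\begin{definition}[cf. \cite{K}]
A graded Lie algebra $\g$ is \emph{reduced} if

(R1) $\n_+$ is generated by $\g_1$, and $\n_-$ by $\g_{-1}$;

(R2) for $k\geq2$, no nonzero element of $\g_k$ commutes with $\g_{-1}$, and no nonzero element of $\g_{-k}$ commutes with $\g_1$.
\end{definition}

For any graded Lie algebra $\g$, let $\n_\pm'$ be the subalgebra generated by $\g_{\pm1}$, and put $\g'=\n_-'\oplus\g_0\oplus\n_+'$.

\begin{lemma}\label{reduction}
The space $\g'$ is a graded subalgebra. Let $\mathfrak r$ be its largest graded ideal with zero components in degrees $-1,0,1$. Then $\g^{\mathrm{red}}=\g'/\mathfrak r$ is a reduced graded Lie algebra.
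\end{lemma}
\begin{proof}
The space $\g_{-1}\oplus\g_0\oplus\n_+'$ is normalized by $\g_1$, hence by $\n_+'$. Comparing degrees, we get $[\g_0,\n_+']\subset\n_+'$ and $[\g_{-1},\n_+']\subset\g_0\oplus\n_+'$. The same holds with the signs exchanged. So $\g'$ is normalized by $\g_{-1}$, $\g_0$ and $\g_1$, and therefore it is a subalgebra.

If $p>0$ and $u\in\mathfrak r$ is homogeneous, then $\mathfrak r+Ku^{[p]}$ is again a graded ideal with zero components in degrees $-1,0,1$. Hence $\mathfrak r$ is closed under the $p$-map. The quotient satisfies (R1). If an element of degree $k\geq2$ in the quotient commutes with $\g_{-1}$, then it commutes with the whole negative part. By the PBW theorem it generates an ideal contained in degrees $\geq2$, so it is zero. Negative degrees are treated in the same way.
\end{proof}

Now put $X=\g_1$, $Y=\g_{-1}^*$ and $V(\g)=X\oplus Y$. Fix a basis $(x_i)$ of $X$ with dual basis $(\xi_i)$, and a basis $(f_j)$ of $\g_{-1}$ with dual basis $(y_j)$. The Lie algebra $\g_0$ acts on $V(\g)$ by the adjoint and coadjoint actions, and on $T(V(\g))$ by derivations. For $v\in V(\g)$, $x\in X$ and $y\in Y$, we define
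\begin{equation}\label{braiding}
\sigma(v\otimes y)=y\otimes v,\qquad
\sigma(v\otimes x)=x\otimes v+\sum_j y_j\otimes[x,f_j]\cdot v.
\end{equation}

\begin{proposition}
The map $\sigma$ is a braiding on $V(\g)$. The braided vector spaces $V(\g)$ and $V(\g^{\mathrm{red}})$ are the same.
\end{proposition}
\begin{proof}
Write $\sigma=\tau(1+r)$, so that $r(v\otimes y)=0$ and $r(v\otimes x)=\sum_j[x,f_j]\cdot v\otimes y_j$. On the second factor, $r$ sends $X$ to $Y$ and kills $Y$. Hence $r^2=0$, which shows that $\sigma$ is invertible, and $r_{13}r_{23}=r_{23}r_{13}=0$. The braid relation
$$(1+r_{12})(1+r_{13})(1+r_{23})=(1+r_{23})(1+r_{13})(1+r_{12})$$
therefore reduces to $[r_{12},r_{13}+r_{23}]=0$. Now $r_{13}+r_{23}$ kills $u\otimes v\otimes y$ and sends $u\otimes v\otimes x$ to $\sum_j[x,f_j]\cdot(u\otimes v)\otimes y_j$. By the Jacobi identity, $r$ commutes with the action of $\g_0$. This gives the relation. The last statement holds because (\ref{braiding}) only involves the degrees $-1,0,1$.
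\end{proof}

\begin{remark}
The partial transpose of $r$ also has square zero. So the braiding $\sigma$ is rigid.
\end{remark}

We shall recognize $\Ker\Omega$ by the usual criterion with skew derivations. Write $V=V(\g)$, so that $V^*=X^*\oplus\g_{-1}$. For $\phi\in V^*$, we put $d_\phi(1)=0$ and
$$d_\phi=(\phi\otimes\id)(1+\sigma_1+\sigma_1\sigma_2+\cdots+\sigma_1\cdots\sigma_{n-1}):V^{\otimes n}\rightarrow V^{\otimes n-1}.$$

\begin{lemma}\label{derivations}
1. For $n\geq1$ and $u\in V^{\otimes n}$, we have $\Omega_nu=0$ if and only if $\Omega_{n-1}d_\phi u=0$ for all $\phi\in V^*$.

2. For $u\in T(V)$, $x\in X$, $y\in Y$, $\xi\in X^*$ and $f\in\g_{-1}$, we have
\begin{align*}
d_\xi(ux)&=d_\xi(u)x+\xi(x)u,& d_\xi(uy)&=d_\xi(u)y,\\
d_f(ux)&=d_f(u)x+[x,f]\cdot u,& d_f(uy)&=d_f(u)y+y(f)u.
\end{align*}
\end{lemma}
\begin{proof}
Every permutation is uniquely a product $w's_1\cdots s_{k-1}$ with $w'(1)=1$, and the lengths add. So $(\phi\otimes\id)\Omega_n=\Omega_{n-1}d_\phi$, which proves 1.

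For $u\in V^{\otimes n}$ and $v\in V$, we have $d_\phi(uv)=d_\phi(u)v+(\phi\otimes\id)\sigma_1\cdots\sigma_n(u\otimes v)$. The operator $\sigma_1\cdots\sigma_n$ moves $v$ to the front. A letter from $Y$ moves without any change. A letter $x\in X$ is changed at most once, since it then lies in $Y$. Thus $u\otimes y$ is sent to $y\otimes u$, and $u\otimes x$ to $x\otimes u+\sum_jy_j\otimes[x,f_j]\cdot u$. This proves 2.
\end{proof}

\section{Quantum symmetric algebras from graded Lie algebras}
Throughout this section $\g$ is reduced and $V=V(\g)$. We build an algebra $\A$ generated by $V$, and show that the operators $d_\phi$ descend to $\A$ and have no common kernel in positive degree.

Put $\mathfrak p=\g_0\oplus\n_+$. The quotient $U(\g)/\mathfrak pU(\g)$ is a graded coalgebra, isomorphic to $U(\n_-)$ by the PBW theorem. Let $F=\bigoplus_{k\geq0}F_k$ be its dual, where $F_k$ is dual to the component of degree $-k$. It is a commutative graded algebra and a $U(\g)$-module, with
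$$(g\cdot\varphi)(u)=\varphi(ug).$$
The Lie algebra $\g$ acts by derivations, and $\g_i\cdot F_k\subset F_{k+i}$. We have $F_0=K$ and $F_1=Y$. Moreover $f\cdot y=y(f)$ for $f\in\g_{-1}$ and $y\in Y$, and $\g_0$ acts on $F_1$ by the coadjoint action. We put $F_+=\bigoplus_{k>0}F_k$.

\begin{lemma}\label{functions}
1. No nonzero element of $F_+$ is killed by $\g_{-1}$.

2. For $k\geq1$, we have $F_{k+1}\subset\g_1\cdot F_k+F_+^2$.
\end{lemma}
\begin{proof}
By (R1), the augmentation ideal of $U(\n_-)$ is $U(\n_-)\g_{-1}$. This gives 1.

The space $F_+/F_+^2$ is dual to the space $\n_-$ of primitive elements of $U(\n_-)$. For $x\in\g_1$, $\varphi\in F_k$ and $l\in\g_{-k-1}$, we have $xl\in\mathfrak pU(\g)$, so
$$(x\cdot\varphi)(l)=\varphi(lx)=\varphi([l,x]).$$
Hence the action of $\g_1$ from degree $k$ to degree $k+1$ of $F_+/F_+^2$ is the transpose of the map $\g_{-k-1}\rightarrow\Hom(\g_1,\g_{-k})$ given by the bracket. This map is injective by (R2), so its transpose is surjective.
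\end{proof}

We form the smash products
$$\A=F\#U(\n_+)\subset\mathcal D=F\#U(\g),$$
in which $[g,\varphi]=g\cdot\varphi$ for $g\in\g$ and $\varphi\in F$. The algebra $\A$ is graded, with $\A_0=K$ and $\A_1=V$. It is generated by $V$, by (R1) and Lemma \ref{functions}.2. We have $[\g_0,\A]\subset\A$, and this action extends the action of $\g_0$ on $V$.

Extend $\xi_i$ by zero on the other components of $\g$. On $\n_+$ it vanishes on brackets and on $p$-th powers, so it extends to an $\varepsilon$-derivation $\xi_i:U(\n_+)\rightarrow K$. Since $\A$ is a comodule algebra over $U(\n_+)$, the formula $\partial_i(\varphi u)=\sum\varphi u_{(1)}\xi_i(u_{(2)})$ defines a derivation of $\A$. It kills $F$, and it sends $l\in\n_+$ to $\xi_i(l)$. For $f\in\g_{-1}$ and $a\in\A$, we define an element of $\mathcal D$ by
\begin{equation}\label{Df}
D_f(a)=[f,a]+\sum_i[x_i,f]\,\partial_i(a).
\end{equation}

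\begin{lemma}\label{leibniz}
We have $D_f(x)=0$ for $x\in X$, $D_f(y)=y(f)$ for $y\in Y$, and
\begin{equation}\label{rule}
D_f(ab)=D_f(a)b+aD_f(b)+\sum_i\big[[x_i,f],a\big]\,\partial_i(b)
\end{equation}
for $a,b\in\A$. In particular $D_f(\A)\subset\A$.
\end{lemma}
\begin{proof}
We have $D_f(x)=[f,x]+[x,f]=0$ and $D_f(y)=f\cdot y$. Put $h_i=[x_i,f]$. Since $\ad f$ and $\partial_i$ are derivations,
$$D_f(ab)-D_f(a)b-aD_f(b)=\sum_i\big(h_ia\,\partial_i(b)-ah_i\,\partial_i(b)\big),$$
which is (\ref{rule}). The last claim follows, because $V$ generates $\A$ and $[\g_0,\A]\subset\A$.
\end{proof}

\begin{lemma}\label{kernel}
A homogeneous element $a\in\A$ of positive degree which is killed by all the $\partial_i$ and all the $D_f$ is zero.
\end{lemma}
\begin{proof}
Suppose that $a\neq0$. By (\ref{Df}), $[f,a]=0$ for all $f\in\g_{-1}$. Filter $\mathcal D$ by the PBW filtration of $U(\g)$. The associated graded algebra is $F\otimes\Sym(\g)$, and the symbol of $a$ is a nonzero element $s\in F\otimes\Sym^e(\n_+)$ for some $e\geq0$.

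The map $\ad f$ induces a derivation $\widehat f$ of $F\otimes\Sym(\g)$, given by the action on $F$ and by $\ad f$ on $\g$. For $\lambda\in\g^*$, let $\partial_\lambda$ be the $F$-linear derivation with $\partial_\lambda(g)=\lambda(g)$ for $g\in\g$. The hypotheses give $\widehat fs=0$ and $\partial_\lambda s=0$ for $\lambda\in\g_1^*$. Checking on generators, we find
$$[\partial_\lambda,\widehat f\,]=\partial_{\lambda\circ\ad f}.$$
So $\partial_\lambda s=0$ implies $\partial_{\lambda\circ\ad f}\,s=0$. By (R2), for $k\geq 1$ the forms $\lambda\circ\ad f$ with $\lambda\in\g_k^*$ and $f\in\g_{-1}$ span $\g_{k+1}^*$. By induction on $k$, we obtain $\partial_\lambda s=0$ for all $\lambda\in\n_+^*$.

This forces $e=0$; if $p>0$, recall that all exponents in $\Sym(\n_+)$ are smaller than $p$. Thus $a\in F_+$ and $\g_{-1}\cdot a=0$, which contradicts Lemma \ref{functions}.1.
\end{proof}

\begin{theorem}\label{structure}
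Let $\g$ be a reduced graded Lie algebra and $V=V(\g)$. The identity of $V$ extends to an isomorphism of graded algebras
$$S_\sigma(V)\simeq F\#U(\n_+),\qquad F\simeq U(\n_-)^*.$$
It induces an isomorphism $S_\sigma(V)/(Y)\simeq U(\n_+)$.
\end{theorem}
\begin{proof}
Let $\psi:T(V)\rightarrow\A$ be the algebra map which extends the identity of $V$. It is surjective and commutes with the action of $\g_0$. Comparing Lemma \ref{derivations}.2 with Lemma \ref{leibniz}, we get by induction on the degree
$$\psi\, d_{\xi_i}=\partial_i\,\psi,\qquad\psi\, d_f=D_f\,\psi.$$
So for $n\geq1$ and $u\in V^{\otimes n}$, Lemma \ref{kernel} says that $\psi(u)=0$ if and only if $\psi(d_\phi u)=0$ for all $\phi\in V^*$. By Lemma \ref{derivations}.1, the kernel of $\Omega$ obeys the same recursion. Both maps are injective in degree $0$. Hence $\Ker\psi=\Ker\Omega$.

The space $F_+U(\n_+)$ is an ideal of $\A$ containing $Y$, with quotient $U(\n_+)$. By Lemma \ref{functions}.2 and induction, the ideal generated by $Y$ contains $F_+$. So these two ideals are equal.
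\end{proof}

Together with Lemma \ref{reduction} and the PBW theorem, this gives:

\begin{corollary}\label{finite}
Let $\g$ be any finite dimensional graded Lie algebra, and let $s$ be the total dimension of the components of nonzero degree of $\g^{\mathrm{red}}$. If $p>0$, then $S_\sigma(V(\g))$ has dimension $p^s$. If $p=0$, it has Gelfand-Kirillov dimension $s$.
\end{corollary}

\begin{example}
Let $p>2$ and $\g=\mathfrak{sl}_2$ with its usual grading. Then $V(\g)$ has a basis $x,y$ with $\sigma(v\otimes x)=(x+2y)\otimes v$ and $\sigma(v\otimes y)=y\otimes v$. We recover the Jordan plane of dimension $p^2$ from \cite{CLW}.
\end{example}

\section{Examples of non-elementary dimension}
Let $\Gamma$ be the group $(\mathbb{Z}/p)^{n-1}$, with basis $g_1,\ldots,g_{n-1}$. For $p=0$ this is $\mathbb{Z}^{n-1}$.

\begin{definition}
We denote by $V_n$ the Yetter-Drinfel'd module over $\Gamma$ with basis $x_1,y_1,\ldots,x_n,y_n$ given as follows. The vectors $x_1,y_1$ have trivial degree, and $x_{k+1},y_{k+1}$ have degree $g_k$. The element $g_k$ sends $x_k$ to $x_k+y_k$ and fixes the other basis vectors.
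\end{definition}

So the braiding of $V_n$ is the flip on all pairs of basis vectors, except that
\begin{equation}\label{Vn}
\sigma(v\otimes x_k)=(x_k+y_k)\otimes v\qquad\text{for } v\in\{x_{k+1},y_{k+1}\},\ 1\leq k<n.
\end{equation}
The span of $x_1,y_1,x_2$ is a pale block and a point, in the terminology of \cite{AAH}.

To find the corresponding Lie algebra, we let each Fock space serve as the space of variables for the next one. Define graded vector spaces by
$$L_1=Ke_1,\qquad L_{k+1}=\Sym(L_k)\,e_{k+1},$$
where each $e_k$ has degree $1$. They lie in positive degrees, have finite dimensional components, and $e_k$ spans the component of degree $1$ of $L_k$. Let $f_k\in L_k^*$ be the form of degree $-1$ with $f_k(e_k)=1$.

Starting from $\g^{(0)}=0$, we define $\g^{(k)}\subset\End(L_{k+1})$ as the span of the following operators on $\Sym(L_k)$:
\begin{itemize}
\item the derivations $\delta(g)$ extending the operators $g\in\g^{(k-1)}\subset\End(L_k)$;
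\item the multiplications $\mu_l$ by the elements $l\in L_k$;
\item the partial derivatives $\partial_\lambda$ for $\lambda\in L_k^*$;
\item the identity, which we denote by $h_k$.
\end{itemize}
Evaluating on $1$ and on $L_k$ shows that the sum of these four spaces is direct. The map $\delta$ preserves commutators, and the other nonzero commutators are
$$[\delta(g),\mu_l]=\mu_{g(l)},\qquad[\delta(g),\partial_\lambda]=-\partial_{\lambda\circ g},\qquad[\partial_\lambda,\mu_l]=\lambda(l)h_k.$$
If $p>0$, we also have $\delta(g)^p=\delta(g^p)$, $\mu_l^p=\partial_\lambda^p=0$ and $h_k^p=h_k$. Hence $\g^{(k)}$ is a Lie algebra, graded by the degrees of the operators, and
$$\g^{(k)}=\g^{(k-1)}\ltimes(L_k\oplus Kh_k\oplus L_k^*).$$
In particular it is solvable. For $\g=\g^{(n)}$, we have
$$\n_+=\bigoplus_{k=1}^nL_k,\qquad\g_0=\bigoplus_{k=1}^nKh_k,\qquad\n_-=\bigoplus_{k=1}^nL_k^*.$$

\begin{lemma}\label{towerlie}
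The graded Lie algebra $\g=\g^{(n)}$ is reduced, and $V(\g)\simeq V_n$.
\end{lemma}
\begin{proof}
The $e_k$ form a basis of $\g_1$, and the $f_k$ a basis of $\g_{-1}$. The space $L_{k+1}$ is obtained from $e_{k+1}$ by repeated brackets with $L_k$, which acts by multiplication. The forms $f_{k+1}\circ\partial_{\lambda_1}\cdots\partial_{\lambda_e}$ separate the elements of $L_{k+1}$, so they span $L_{k+1}^*$. Up to sign, they are repeated brackets of $f_{k+1}$ with $L_k^*$. This proves (R1) by induction on $k$.

Suppose that $u=\sum_kl_k$, with $l_k\in L_k$, commutes with $\g_{-1}$. Then it commutes with $\n_-$. For $\lambda\in L_j^*$, the bracket $[\lambda,l_k]$ lies in $L_k$ if $k>j$, and in $L_j^*$ if $k<j$. So the $\g_0$-component of $[\lambda,u]$ is $\lambda(l_j)h_j$, and therefore $l_j=0$ for all $j$. The same argument applies to $\n_-$. This proves (R2).

For $j\neq k$, the bracket $[f_j,e_k]$ has degree $0$ and lies in $L_k$ or in $L_j^*$, so it vanishes. We also have $[f_k,e_k]=h_k$. The element $h_j$ acts on $L_k$ by zero if $j\geq k$, by the identity if $j=k-1$, and by a derivation of $\Sym(L_{k-1})$ if $j<k-1$. Hence
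$$[h_j,e_k]=\delta_{j,k-1}e_k,\qquad[h_j,f_k]=-\delta_{j,k-1}f_k.$$
Take $x_k=e_k$, and let $(y_k)$ be the basis of $Y$ dual to $(-f_k)$. Then (\ref{braiding}) reads $\sigma(v\otimes x_k)=x_k\otimes v+y_k\otimes h_k\cdot v$. Since $h_k$ fixes $x_{k+1},y_{k+1}$ and kills the other basis vectors, this is (\ref{Vn}).
\end{proof}

Let $\ell_k(t)$ be the Hilbert series of $L_k$. If $\ell_k(t)=\sum_jc_jt^j$, then
$$\ell_{k+1}(t)=t\prod_j\Big(\frac{1-t^{pj}}{1-t^j}\Big)^{c_j}\ \text{ if } p>0,\qquad
\ell_{k+1}(t)=t\prod_j(1-t^j)^{-c_j}\ \text{ if } p=0.$$
For $p>0$, we have $\dim L_k=a_k$, where $a_1=1$ and $a_{k+1}=p^{a_k}$.

\begin{theorem}\label{tower}
The Hilbert series of $S_\sigma(V_n)$ is $\prod_{k=1}^n\big(\ell_{k+1}(t)/t\big)^2$. If $p>0$, then $S_\sigma(V_n)$ is finite dimensional, and
$$\dim S_\sigma(V_n)=p^{\,2(a_1+\cdots+a_n)}.$$
\end{theorem}
\begin{proof}
By Lemma \ref{towerlie}, Theorem \ref{structure} and the PBW theorem, $S_\sigma(V_n)$ is isomorphic as a graded space to $\bigotimes_{k=1}^n\Sym(L_k)^{\otimes2}$.
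\end{proof}

\begin{example}
For $p=2$, the sequence $(a_k)$ begins with $1,2,4,16,65536$. The quantum symmetric algebras of $V_1,\ldots,V_5$ have dimensions $2^2$, $2^6$, $2^{14}$, $2^{46}$ and $2^{131118}$. The space $V_6$ has dimension $12$, and its quantum symmetric algebra has finite dimension greater than $2^{2^{65536}}$.
\end{example}

A usual way to prove that $S_\sigma(V)$ is finite dimensional is to compute its relations of low degree, and to show that these already define a finite dimensional algebra. For $V_n$ this needs relations of enormous degree.

\begin{corollary}
Let $p>0$ and $n\geq2$. The ideal $\Ker\Omega$ of $T(V_n)$ cannot be generated by fewer than $a_n$ elements. Its elements of degree at most $p\,a_{n-1}$ generate an ideal of infinite codimension.
\end{corollary}
\begin{proof}
Let $b_1,\ldots,b_r$ be a basis of $\n_+$ made of homogeneous elements of the $L_k$, with $b_r$ of maximal degree. Then $r\geq a_n$. Also $\deg b_r>a_{n-1}$, because $L_n$ contains the product of $e_n$ with all the elements of a basis of $L_{n-1}$.

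Let $\widetilde U$ be the ordinary enveloping algebra of $\n_+$. Since $b_i^{[p]}=0$, the elements $z_i=b_i^p$ are central, and $\widetilde U$ is free over the polynomial algebra $K[z_1,\ldots,z_r]$. The ideal $I=(z_1,\ldots,z_r)$ has quotient $U(\n_+)$. The proof of Lemma \ref{towerlie} shows that the $e_k$ generate $\n_+$ under the bracket alone. So $x_k\mapsto e_k$, $y_k\mapsto0$ defines a surjection $T(V_n)\rightarrow\widetilde U$. By the last statement of Theorem \ref{structure}, it maps $\Ker\Omega$ onto $I$.

The $z_i$ form a basis of $I/\widetilde U_+I$, on which the augmentation ideal $\widetilde U_+$ acts by zero on both sides. This gives the first claim. Relations of degree less than $p\deg b_r$ are mapped into $(z_1,\ldots,z_{r-1})$, which has infinite codimension. This gives the second.
\end{proof}

In characteristic $0$, the same braidings give the kind of growth studied by Petrogradsky \cite{P} for solvable Lie algebras.

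\begin{corollary}
Let $p=0$ and $n\geq3$. Then $S_\sigma(V_n)$ has subexponential growth, but the dimension of its component of degree $N$ is not $O(\exp N^\alpha)$ for any $\alpha<1$.
\end{corollary}
\begin{proof}
Let $0<t<1$. We have $\log(\ell_{k+1}(t)/t)=\sum_{i\geq1}\ell_k(t^i)/i$ and $\ell_k(t^i)\leq t^{i-1}\ell_k(t)$. Hence
$$\ell_k(t)\leq\log\big(\ell_{k+1}(t)/t\big)\leq\ell_k(t)/(1-t).$$
So the Hilbert series $H(t)$ of $S_\sigma(V_n)$ converges for $t<1$, and the growth is subexponential. Since $\ell_2(t)=t/(1-t)$, we also get $\log H(t)\geq\ell_3(t)\geq t\exp(t/(1-t))$. A bound $O(\exp N^\alpha)$ on the coefficients would make $\log H(t)$ grow at most like a power of $1/(1-t)$.
\end{proof}

By Theorem \ref{tower}, a solvable $\g$ with $\dim V(\g)=2n$ can give a dimension greater than $a_{n+1}$. We end this section by showing that this height is optimal up to a constant factor.

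\begin{theorem}
Let $p>0$, let $\g$ be a finite dimensional solvable graded Lie algebra, and put $N=\dim V(\g)$. Then $\dim S_\sigma(V(\g))\leq a_{3N+4}$.
\end{theorem}
\begin{proof}
We may assume that $\g$ is reduced. By Corollary \ref{finite}, we have to show that $s(\g)=\dim\n_++\dim\n_-$ is at most $a_{3N+3}$.

As in Lemma \ref{reduction}, the largest graded ideal with given components in degrees $\pm1$ is closed under the $p$-map. By (R2), the largest one with zero components in degrees $\pm1$ lies in $\g_0$, and dividing by it does not change $\n_\pm$. So we may assume:

(R3) every nonzero graded ideal meets $\g_1\oplus\g_{-1}$.

\noindent Conversely, (R1) and (R3) imply (R2), by the last argument of Lemma \ref{reduction}. We prove the bound for solvable algebras with (R1) and (R3) by induction on $N$. The case $N=0$ is clear.

Let $N\geq1$, and let $A$ be a minimal nonzero graded ideal. It is abelian. Let $J$ be the largest graded ideal with $J_{\pm1}=A_{\pm1}$. Then $\overline\g=\g/J$ satisfies (R1) and (R3) with a smaller $N$, so $s(\overline\g)\leq m$, where $m=a_{3N}$. By (R2) there are no gaps in the degrees of $\overline\n_\pm$, so these degrees have absolute value at most $m$. Hence the degrees of $U(\overline\n_\pm)$ have absolute value at most $D=(p-1)m^2$.

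In $\g/A$, the images $J^+$ of $J_{\geq2}$ and $J^-$ of $J_{\leq-2}$ are stable under $\g_{-1}$, $\g_0$ and $\g_1$, so they are ideals. They meet trivially, so they commute. Thus $J^+$ is a module over $U(\overline\n_-)$.

The elements of $A$ killed by $J^+$ form a graded ideal. It contains the top component of $A$, so it is $A$. Thus $A$ is a module over $U(\overline\n_+)$. By minimality and the PBW theorem, this module is generated by the lowest component of $A$, whose degree is at most $1$ by (R3). Therefore $A$ lies in degrees $\leq D+1$.

Suppose that $0\neq u\in\g_k$ with $k\geq2D+3$. Then $u\in J$, since $k>m$. By (R2), we can apply $D+1$ operators from $\ad\g_{-1}$ to $u$ and obtain a nonzero element, of degree at least $D+2$. This element lies in $A$, because $U(\overline\n_-)$ vanishes in degree $-D-1$. This is a contradiction. By symmetry, $\g_k=0$ for $|k|>2D+2$.

Finally, (R2) gives $\dim\g_k\leq N^{|k|}$ for $k\neq0$. Hence
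$$s(\g)\leq(4D+4)N^{2D+2}\leq(2N)^{2D+2}\leq p^{N(2D+2)}.$$
Since $m\geq\max(N,p,4)$, we have $N(2D+2)\leq2m^4\leq p^{p^m}$. So $s(\g)\leq a_{3N+3}$.
\end{proof}

\section{Constructions of quantum symmetric algebras with a given quotient}
For the flip on a space $W$, the quantum symmetric algebra is $\Sym(W)$, and all commutators vanish in it. We now enlarge $W$ so that any finite set of commutators and $p$-th powers survives, while the quantum symmetric algebra stays finite. The idea is to add two elements of degree $-1$ to the Lie algebra. The first one records an element of positive degree, and the second one carries the record down to degree $1$.

\begin{proposition}\label{quotient}
Let $\m=\m_1\oplus\cdots\oplus\m_c$ be a finite dimensional graded Lie algebra generated by $W=\m_1$. There exist a finite dimensional graded Lie algebra $\g$ and a surjective morphism of braided vector spaces $\pi:(V(\g),\sigma)\rightarrow(W,\tau)$ which induces an isomorphism
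$$S_\sigma(V(\g))/(\Ker\pi)\simeq U(\m).$$
The resulting map $S_\sigma(V(\g))\rightarrow U(\m)$ is a morphism of braided Hopf algebras.
\end{proposition}
\begin{proof}
Let $Q=U(\m)/U(\m)_{>c}$, which contains $\m$. Let $Z=K[z]/(z^c)$ with $\deg z=-1$, and let $C=Q\otimes Z$. The space $C\times C$ is an associative algebra for the product
$$(a,b)(a',b')=(aa',ab').$$
It is graded by $\deg(a,0)=\deg a$ and $\deg(0,b)=\deg b-1$. Put
$$\g=\{(u+\zeta,b)\mid u\in\m,\ \zeta\in zZ,\ b\in C\}.$$
This graded subspace is closed under commutators. If $p>0$, it is closed under $p$-th powers, since $(a,b)^p=(a^p,a^{p-1}b)$ and $(u+\zeta)^p=u^{[p]}+\zeta^p$. So $\g$ is a finite dimensional graded Lie algebra. The map $\rho(u+\zeta,b)=u$ is a graded homomorphism onto $\m$. It has the section $u\mapsto(u,0)$, whose image lies in $\g'$ because $W$ generates $\m$.

We claim that $\rho$ kills the ideal $\mathfrak r$ of Lemma \ref{reduction}. It suffices to consider $(u,b)\in\mathfrak r$ of degree $k$ with $2\leq k\leq c$. The elements $f=(0,1)$ and $f'=(z,0)$ lie in $\g_{-1}$, and
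$$(\ad f')^{k-2}\big[(u,b),f\big]=(0,u\otimes z^{k-2}).$$
This element lies in $\mathfrak r$ and has degree $1$, so it is zero. As $z^{k-2}\neq0$, we get $u=0$.

Thus $\rho$ induces a homomorphism $\n_+^{\mathrm{red}}\rightarrow\m$, which still has a section. Put $E=\g_1\cap\Ker\rho$, so that $\g_1=W\oplus E$. The algebra $U(\n_+^{\mathrm{red}})/(E)$ is generated by $W$. So the section gives a surjection from $U(\m)$ onto it, and $\rho$ gives a left inverse of this surjection. Hence $U(\n_+^{\mathrm{red}})/(E)\simeq U(\m)$.

Define $\pi$ to be $\rho$ on $\g_1$ and zero on $Y$. By (\ref{braiding}), we have $(\pi\otimes\pi)\sigma=\tau(\pi\otimes\pi)$. Since $\Ker\pi=E\oplus Y$, Theorem \ref{structure} gives the required isomorphism.

Finally, the maps $T(V(\g))\rightarrow T(W)\rightarrow U(\m)$ and $T(V(\g))\rightarrow S_\sigma(V(\g))$ are surjective morphisms of braided Hopf algebras. Therefore so is the induced map $S_\sigma(V(\g))\rightarrow U(\m)$.
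\end{proof}

In the next theorem, quotients are taken in the sense of braided Hopf algebras, and $(V,\sigma)$ runs through all finite dimensional braided vector spaces.

\begin{theorem}\label{universal}
Let $H$ be an ordinary Hopf algebra.

1. If $p>0$, then $H$ is a quotient of some finite dimensional $S_\sigma(V)$ if and only if $H$ is finite dimensional, local and generated by primitive elements.

2. If $p=0$, then $H$ is a quotient of some $S_\sigma(V)$ of finite Gelfand-Kirillov dimension if and only if $H$ is the enveloping algebra of a finite dimensional nilpotent Lie algebra.

In both cases the braiding can be chosen to be rigid.
\end{theorem}
\begin{proof}
Suppose first that $H$ satisfies the stated condition, and let $W$ be its space of primitive elements. If $p>0$, choose $c$ such that $(\Ker\varepsilon)^{c+1}=0$. If $p=0$, let $c$ be the nilpotency class of $W$. Let $\m$ be the free Lie algebra on $W$, divided by its components of degree greater than $c$. Then $\m$ is finite dimensional, and the identity of $W$ induces a surjective Hopf algebra map $U(\m)\rightarrow H$. We conclude by Proposition \ref{quotient} and Corollary \ref{finite}.

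Conversely, let $q:S_\sigma(V)\rightarrow H$ be a surjective morphism. Then $H$ is generated by the space $W=q(V)$ of primitive elements. If $S_\sigma(V)$ is finite dimensional, its augmentation ideal is nilpotent, so $H$ is finite dimensional and local. This proves 1.

Now let $p=0$. The map $q$ restricts to a morphism of braided vector spaces $(V,\sigma)\rightarrow(W,\tau)$. So the image $I$ of $\Ker\Omega$ in $T(W)$ is a graded Hopf ideal, and $q$ factors through $T(W)/I$. This Hopf algebra is generated by primitive elements, so it is $U(\mathfrak l)$ for a positively graded Lie algebra $\mathfrak l$. If $S_\sigma(V)$ has finite Gelfand-Kirillov dimension, then $\mathfrak l$ is finite dimensional by the PBW theorem, hence nilpotent. Finally, $H$ is the enveloping algebra of the image of $\mathfrak l$.
\end{proof}

We close by returning to cofree coalgebras. Let $T_\tau(W)$ be the classical shuffle algebra, with the deconcatenation coproduct.

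\begin{corollary}
Let $p>0$, and let $R$ be a finite dimensional graded Hopf subalgebra of $T_\tau(W)$ which contains $W$. Then $(W,\tau)$ is a braided subspace of a braided vector space $(V,\sigma)$ such that $S_\sigma(V)$ is finite dimensional and
$$S_\sigma(V)\cap T(W)=R.$$
\end{corollary}
\begin{proof}
The dual $R^*$ is a graded Hopf quotient of $T(W^*)$. So $R^*=U(\m)$, where $\m$ is a finite dimensional graded Lie algebra generated by $\m_1=W^*$. Take $\g$ and $\pi$ from Proposition \ref{quotient}, and let $\Omega'$ be the symmetrizer of $V(\g)$. Let $V=V(\g)^*$ with the transposed braiding, and embed $W$ by the transpose of $\pi$.

The symmetrizer of $V$ is the transpose of $\Omega'$. Hence $S_\sigma(V)$ is the annihilator of $\Ker\Omega'$, and it is finite dimensional. The subspace $T(W)$ is the annihilator of the ideal generated by $\Ker\pi$. By Proposition \ref{quotient}, the sum of these two ideals is the kernel of $T(V(\g))\rightarrow R^*$, and the annihilator of this kernel is $R$.
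\end{proof}

\end{document}
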